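# A Short Convergence Proof for Riemann Weakest Pre-Expectations

Claude

*Autonomous unpublished manuscript*

### From Riemann to Lebesgue in One Induction

**Abstract.** Batz, Katoen, Randone, and Winkler showed that the weakest pre-expectations of programs with (i) *loops*, (ii) *continuous* sampling, and (iii) *conditioning* can be recovered by unrolling the loops and replacing the integrals with Riemann sums. Their proof develops soundness, grid refinement, loop-free convergence, and convergence of unrollings separately, and joins them by diagonal arguments. We prove their theorem at full strength by a *single structural induction*. The idea is to let the post-expectation vary along with the grid and the unrolling depth. Sequential composition then becomes immediate, and soundness falls out of the convergence statement. The argument covers liberal pre-expectations at the same time and never needs the intermediate approximations to be Borel measurable. We also derive the resulting coRE-completeness theorem.

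## 1 Introduction

The expected outcome of a probabilistic program is defined through two kinds of limits:

1. an *integral* for every instruction that samples from a continuous distribution, and
2. a *fixed point* for every loop.

To make such outcomes accessible to automated reasoning, Batz et al. [1] replace each integral by a lower or upper Riemann sum with $N$ cells. This turns the weakest pre-expectation transformer $\mathsf{wp}$ and its liberal variant $\mathsf{wlp}$ into approximate transformers such as $\underline{\mathsf{wp}}^N$ and $\overline{\mathsf{wlp}}^N$.

**Problem Statement.** Let $C^n$ be the program $C$ with its loops unrolled to depth $n$. The main theorem of [1] ("Convergence – General Case", Section 7) states that, in a *Riemann-suitable* setting,

$$
\sup_{n\ge1}\ \underline{\mathsf{wp}}^n[C^n](f)=\mathsf{wp}[C](f)
\qquad\text{and}\qquad
\inf_{n\ge1}\ \overline{\mathsf{wlp}}^n[C^n](g)=\mathsf{wlp}[C](g). \tag{$\dagger$}
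$$

We want a direct proof of $(\dagger)$, with no additional hypothesis and with arbitrarily nested loops.

**Approach.** As it stands, $(\dagger)$ is a poor induction hypothesis. In the approximation of $C_1;C_2$, the program $C_1$ receives a different post-expectation for every $n$. We build this into the claim:

> *The approximations of a program send every monotone approximation of $f$ to a monotone approximation of the pre-expectation of $f$.*

This property is preserved by composition. Only sampling and loops require an argument.

**Illustrative Example: Searching for a Fraction.** Consider the program $D$ from [1, Section 2.3], which enumerates the fractions in $[0,1]$ until it meets its input $z$. Its termination probability is the indicator of $\mathbb Q\cap[0,1]$, which is not Riemann-integrable. The unrollings of $D$, however, terminate on a growing sequence of *finite* sets, whose indicators are Riemann-integrable. To analyze $z:\approx\mathtt{unif};D$, our induction hands this whole sequence to the sampling instruction. Of the limit it asks only that it be Borel.

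**Contributions.** The theorems are due to [1]. What we add is the following.

- **A Shorter Proof.** One lemma (Lemma 5.3) gives both halves of $(\dagger)$. Its analytic content is the monotone convergence theorem for step functions.
- **No Measurability of Approximations.** Riemann sums of Borel expectations can fail to be Borel, even in a Riemann-suitable setting (Remark 2). Our proof is unaffected by this.

**Paper Structure.** Section 2 compares the two proofs. Sections 3 and 4 fix notation and semantics. The proof of $(\dagger)$ is in Section 5, and its consequence for complexity is in Section 6. Sections 7 and 8 discuss related work and conclude.

## 2 A Bird's Eye View

### 2.1 Comparison to the Original Proof

The only earlier proof of $(\dagger)$ that we know is in [1, Appendix C]. Both proofs start from the well-definedness of the semantics, which is needed to state $(\dagger)$ and which we reprove as Lemma 4.1. From there they differ as follows.

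| Ingredient | In [1] | Here |
|---|---|---|
| Monotonicity of the Riemann transformers | structural induction, using Knaster–Tarski | needed only without loops, where it is evident |
| Soundness | structural induction, using Knaster–Tarski | a chain lies below its limit |
| Monotonicity under grid refinement | structural induction | part of the conclusion of Lemma 5.3 |
| Convergence for loop-free programs | structural induction, using the mesh theorem for Riemann sums | not needed as a separate step |
| Convergence of $\mathsf{wp}[C^\ell]$ to $\mathsf{wp}[C]$ | structural induction with two inner inductions | not needed, as $\mathsf{wp}[C^\ell]$ never occurs |
| Diagonal lemma for double sequences | used for sequencing (twice), loops, and the final step | one squeeze for sampling, one exchange of joins for loops |

### 2.2 Choosing the Right Notion of Approximation

Our approximating sequences are monotone, and their members are Riemann-integrable. Neither requirement can simply be dropped.

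Let $f_k$ be $0$ at the midpoints of the $2^k$ dyadic cells of $[0,1]$ and $1$ elsewhere. These functions are Riemann-integrable and tend to $1$ pointwise, yet the lower sum of $f_k$ over those cells is $0$. On the other hand, the constant sequence $f_k=[x\notin\mathbb Q]$ is monotone, but has lower sums $0$ and integral $1$.

## 3 Preliminaries

### 3.1 General Notation

Fix a finite set $V$ of variables, and let $\Sigma=\mathbb R_{\ge0}^V$ be the set of *states*. The state $\sigma[x\mapsto\xi]$ is $\sigma$ with $x$ set to $\xi$. We write $[\varphi]$ for the indicator of a predicate $\varphi$ and put $0\cdot\infty=0$.

To treat $\mathsf{wp}$ and $\mathsf{wlp}$ together, we use symbols that may be read according to either row below.

| $T$ | $T^N$ | values | $\preceq$ | $\bot$ | join $\bigvee$ | meet $\bigwedge$ |
|---|---|---|---|---|---|---|
| $\mathsf{wp}$ | $\underline{\mathsf{wp}}^N$ | $[0,\infty]$ | $\le$ | $0$ | $\sup$ | $\inf$ |
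| $\mathsf{wlp}$ | $\overline{\mathsf{wlp}}^N$ | $[0,1]$ | $\ge$ | $1$ | $\inf$ | $\sup$ |

An *expectation* is a function from $\Sigma$ to the set of values. Order and arithmetic are pointwise. A *chain* is a sequence $f_0\preceq f_1\preceq\cdots$, and its join is its pointwise limit. An operation on expectations is *$\omega$-continuous* if it is monotone and commutes with joins of chains.

### 3.2 Integration

We use three textbook facts. All integrals are Lebesgue integrals.

- *Lebesgue's criterion* [10, Theorem 11.33]. A Riemann-integrable function on $[0,1]$ is continuous almost everywhere.
- *Monotone convergence* [10, Theorems 11.28 and 11.32]. Let $s_k,u\colon[0,1]\to[0,\infty]$ be Borel with $s_k\to u$ almost everywhere. If $(s_k)$ increases, or decreases and has $s_0$ bounded, then $\int s_k\to\int u$.
- *Tonelli's theorem.* Integrating a non-negative Borel function over one variable gives a Borel function of the others.

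## 4 Weakest Pre-Expectations and Their Approximations

The definitions in this section are those of [1], whose exact semantics comes from [11].

### 4.1 Program Syntax and Semantics

Let $\mathcal E$ be a set of Borel functions $\Sigma\to\mathbb R_{\ge0}$ and $\mathcal G$ a set of Borel predicates on $\Sigma$. The left column below generates the language $\mathsf{pWhile}(\mathcal E,\mathcal G)$, where $x\in V$, $E\in\mathcal E$, $\varphi\in\mathcal G$, and $p\in[0,1]\cap\mathbb Q$. The right column defines $T[C](f)$ for Borel expectations $f$.

| $C$ | $T[C](f)$ |
|---|---|
| $\mathtt{skip}$ | $f$ |
| $\mathtt{diverge}$ | $\bot$ |
| $x:=E$ | $f[x/E]$, that is, $\sigma\mapsto f(\sigma[x\mapsto E(\sigma)])$ |
| $\mathtt{observe}(\varphi)$ | $[\varphi]\cdot f$ |
| $x:\approx\mathtt{unif}$ | $\sigma\mapsto\int_0^1 f(\sigma[x\mapsto\xi])\,d\xi$ |
| $\mathtt{if}(\varphi)\{C_1\}\,\mathtt{else}\,\{C_2\}$ | $[\varphi]\cdot T[C_1](f)+[\neg\varphi]\cdot T[C_2](f)$ |
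| $\{C_1\}\,[p]\,\{C_2\}$ | $p\cdot T[C_1](f)+(1-p)\cdot T[C_2](f)$ |
| $C_1;C_2$ | $T[C_1](T[C_2](f))$ |
| $\mathtt{while}(\varphi)\{B\}$ | the $\preceq$-least Borel fixed point of $\Phi_f(Y)=[\varphi]\cdot T[B](Y)+[\neg\varphi]\cdot f$ |

We call the operations $h[x/E]$, $\ [\varphi]h$, $\ [\varphi]h+[\neg\varphi]h'$, and $ph+(1-p)h'$ *elementary*. They are $\omega$-continuous, jointly in their arguments, and they preserve Borel measurability.

**Lemma 4.1 (Well-Definedness).** *Every $T[C]$ is a well-defined $\omega$-continuous map on Borel expectations. If $C$ is a loop, then $T[C](f)=\bigvee_j\Phi_f^j(\bot)$.*

*Proof.* This is the standard induction on $C$. Sampling is handled by Tonelli's theorem and monotone convergence. The other rules, except the one for loops, use only constants, elementary operations, and composition.

For a loop, $\Phi_f$ is $\omega$-continuous by the induction hypothesis. As in Kleene's fixed point theorem, the iterates $\Phi_f^j(\bot)$ therefore form a chain whose join is a Borel fixed point below every other. Each map $f\mapsto\Phi_f^j(\bot)$ is built from $\omega$-continuous maps and is thus $\omega$-continuous. So is the join of these maps, because joins commute. ∎

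### 4.2 Riemann Transformers and Loop Unrolling

For loop-free $C$ and $N\ge1$, the transformer $T^N[C]$ acts on *all* expectations. It obeys the rules above, except that

$$
T^N[x:\approx\mathtt{unif}](f)(\sigma)=\frac1N\sum_{i=0}^{N-1}\ \bigwedge_{\xi\in[\frac iN,\frac{i+1}N]}f(\sigma[x\mapsto\xi]).
$$

Being composed of monotone operations, $T^N[C]$ is monotone.

The *unrolling* $C^\ell$, for $\ell\in\mathbb N$, is the loop-free program defined as follows. Atomic programs are unchanged. In a sequential composition or either kind of choice, both components are unrolled to depth $\ell$. For $C=\mathtt{while}(\varphi)\{B\}$,

$$
C^0=\mathtt{diverge},\qquad C^{\ell+1}=\mathtt{if}(\varphi)\{B^\ell;C^\ell\}\,\mathtt{else}\,\{\mathtt{skip}\}. \tag{1}
$$

## 5 Convergence of the Riemann Approximations

A function on $\Sigma$ is *locally bounded* if it is bounded on every compact set.

**Definition 5.1 (Riemann-Suitable [1]).** Let $\mathcal F$ be a set of functions $\Sigma\to\mathbb R_{\ge0}$. The triple $(\mathcal E,\mathcal G,\mathcal F)$ is *Riemann-suitable* if the members of $\mathcal E$ and $\mathcal F$ are locally bounded and:

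- (a) The map $\xi\mapsto h(\sigma[x\mapsto\xi])$ is Riemann-integrable on $[0,1]$ for all $h\in\mathcal F$, $\sigma\in\Sigma$, and $x\in V$.
- (b) If $h\in\mathcal F$, $x\in V$, and $I\subseteq[0,1]$ is a closed interval, then $\inf_{\xi\in I}h[x/\xi]$ and $\sup_{\xi\in I}h[x/\xi]$ lie in $\mathcal F$.
- (c) $\mathcal F$ contains $0$ and $1$ and is closed under the elementary operations. △

The operation $[\varphi]h$ is not listed separately in [1], as it equals $[\varphi]h+[\neg\varphi]\cdot0$. Fix a Riemann-suitable triple for the lemma and theorem below.

**Definition 5.2 (Approximations and Schedules).** We write $f_k\rightsquigarrow f$ if $(f_k)_k$ is a chain of expectations in $\mathcal F$ with join $f$, and $f$ is Borel.

A *schedule* is a sequence of pairs of integers $N_k\ge1$ and $\ell_k\ge0$ such that $N_k$ divides $N_{k+1}$, $\ \ell_k\le\ell_{k+1}$, and $N_k,\ell_k\to\infty$. △

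The $f_k$ need not be Borel, and $f$ need not lie in $\mathcal F$. By (c) and Section 4.1, the elementary operations preserve $\rightsquigarrow$.

### 5.1 Programs Preserve Approximations

**Lemma 5.3.** *For every $C\in\mathsf{pWhile}(\mathcal E,\mathcal G)$ and every schedule $(N_k,\ell_k)_k$,*

$$
f_k\rightsquigarrow f\qquad\text{implies}\qquad T^{N_k}[C^{\ell_k}](f_k)\rightsquigarrow T[C](f).
$$

*Proof.* We use induction on $C$, for all schedules and approximations at once. Put $w_k=T^{N_k}[C^{\ell_k}](f_k)$. Since $T[C](f)$ is Borel, we must show that $(w_k)$ is a chain in $\mathcal F$ with this join.

*The cases other than sampling and loops.* The claim is trivial for $\mathtt{skip}$ and $\mathtt{diverge}$. For assignments, observations, and both choices, use the induction hypothesis on the branches, if any, and apply an elementary operation. For $C_1;C_2$, use the induction hypothesis for $C_2$ and feed the resulting approximation into the one for $C_1$.

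*The case $C=(x:\approx\mathtt{unif})$.* We have $w_k\in\mathcal F$ by (b) and (c), since an average is an iterated rational convex combination. Fix $\sigma$, and put $u_k(\xi)=f_k(\sigma[x\mapsto\xi])$ and $u(\xi)=f(\sigma[x\mapsto\xi])$. For $\xi\in[0,1)$, let $I_k(\xi)$ be the cell $[i/N_k,(i+1)/N_k]$ with $i=\lfloor N_k\xi\rfloor$. The step function

$$
s_k(\xi)=\bigwedge_{I_k(\xi)}u_k\qquad\text{satisfies}\qquad \int_0^1s_k=w_k(\sigma).
$$

Since $I_{k+1}(\xi)\subseteq I_k(\xi)$ and $u_k\preceq u_{k+1}$, the $s_k$ form a chain, and hence so do the $w_k(\sigma)$. For $m\le k$ we have

$$
\bigwedge_{I_k(\xi)}u_m\ \preceq\ s_k(\xi)\ \preceq\ u(\xi).
$$

By (a) and Lebesgue's criterion, almost every $\xi$ is a point of continuity of all the $u_m$. At such a point the left side tends to $u_m(\xi)$ as $k\to\infty$. Letting $m\to\infty$ then gives $\bigvee_ks_k(\xi)=u(\xi)$. By monotone convergence, $\bigvee_kw_k(\sigma)=\int_0^1u=T[C](f)(\sigma)$.

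*The case $C=\mathtt{while}(\varphi)\{B\}$.* For $i\ge1$, the $i$-th pass through the loop in the $k$-th approximation is the monotone map

$$
\Psi_{k,i}(Y)=\begin{cases}[\varphi]\cdot T^{N_k}[B^{\ell_k-i}](Y)+[\neg\varphi]\cdot f_k&\text{if } i\le\ell_k,\\ \bot&\text{otherwise.}\end{cases}
$$

Put $a_{k,j}=(\Psi_{k,1}\circ\cdots\circ\Psi_{k,j})(\bot)$, with $a_{k,0}=\bot$. For fixed $k$ this is a chain in $j$, because $\bot\preceq\Psi_{k,j+1}(\bot)$. By (1) it equals $w_k$ for all $j\ge\ell_k$. Thus

$$
w_k=a_{k,\ell_k}=\bigvee_ja_{k,j}. \tag{2}
$$

For fixed $i$, the relation $Y_k\rightsquigarrow Y$ implies $\Psi_{k,i}(Y_k)\rightsquigarrow\Phi_f(Y)$. Indeed, from the first $k$ with $\ell_k\ge i$ onwards, $(N_k,\ell_k-i)$ is a schedule, so the induction hypothesis for $B$ applies. The earlier terms equal $\bot$, which lies in $\mathcal F$ and below everything. Starting from $\bot\rightsquigarrow\bot$ and using this for $i=j,\dots,1$, we obtain

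$$
a_{k,j}\rightsquigarrow\Phi_f^j(\bot)\qquad\text{for every fixed } j. \tag{3}
$$

By (2) and (3), the $w_k$ lie in $\mathcal F$ and form a chain. By Lemma 4.1, its join is

$$
\bigvee_kw_k=\bigvee_j\bigvee_ka_{k,j}=\bigvee_j\Phi_f^j(\bot)=T[C](f).\qquad∎
$$

### 5.2 The Convergence Theorem

**Theorem 5.4 (Convergence [1]).** *Let $(\mathcal E,\mathcal G,\mathcal F)$ be Riemann-suitable, let $C\in\mathsf{pWhile}(\mathcal E,\mathcal G)$, and let $f,g\in\mathcal F$ be Borel with $g\le1$. Then*

$$
\sup_{n\ge1}\ \underline{\mathsf{wp}}^n[C^n](f)=\mathsf{wp}[C](f)
\qquad\text{and}\qquad
\inf_{n\ge1}\ \overline{\mathsf{wlp}}^n[C^n](g)=\mathsf{wlp}[C](g).
$$

*Proof.* Let $h=f$ if $T=\mathsf{wp}$ and $h=g$ if $T=\mathsf{wlp}$, and put $A_n=T^n[C^n](h)$. Given $n\ge1$, apply Lemma 5.3 to the constant approximation $h\rightsquigarrow h$ and the schedule $N_k=\ell_k=2^kn$. It shows that

$$
A_n\preceq A_{2n}\preceq A_{4n}\preceq\cdots\qquad\text{has join}\qquad T[C](h).
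$$

So $T[C](h)$ lies above every $A_n$ and is the join of some of them. Hence $\bigvee_nA_n=T[C](h)$. ∎

This completes the proof of $(\dagger)$. The following two remarks are not part of it.

*Remark 1 (Two-Sided Convergence Without Loops).* Only the loop case uses that $\mathtt{diverge}$ denotes the $\preceq$-least expectation. For loop-free $C$ we may therefore reverse $\preceq$, keep the value of $\mathtt{diverge}$, and repeat the argument. Monotone convergence still applies, because $s_0$ is bounded. Thus upper sums also have infimum $\mathsf{wp}[C](f)$, and lower sums have supremum $\mathsf{wlp}[C](g)$. This recovers the loop-free convergence results of [1].

*Remark 2 (On Measurability).* Let $V=\{x,y\}$ and $\mathcal E=\mathcal G=\emptyset$, and let $K\subseteq[0,1]$ be the Cantor set. Let $\mathcal F$ consist of the bounded non-negative functions that, in each variable separately, are constant on every component of $\mathbb R_{\ge0}\setminus K$. Conditions (b) and (c) are immediate, and (a) holds because $K$ is a closed null set.

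By Suslin's theorem [6, Section 14], some Borel set $A\subseteq K\times K$ has a non-Borel projection $P$ to the $x$-axis. The function $f=1-[(x,y)\in A]$ is a Borel member of $\mathcal F$. Yet $\underline{\mathsf{wp}}^N[y:\approx\mathtt{unif}](f)$ is less than $1$ exactly when $x\in P$, so it is not Borel for any $N$.

The loop-free convergence proof in [1] applies $\mathsf{wp}[C_1]$, which is defined on Borel expectations, to a lower Riemann pre-expectation of $C_2$. In full generality that step needs further justification. Lemma 5.3 avoids it by integrating only step functions and the Borel limit. The issue does not arise for the concrete syntax of [1], to which we now turn.

## 6 Complexity of Verification

In [1], *terms* are built from variables and non-negative rationals by addition, multiplication, and subtraction truncated at $0$. *Guards* are Boolean combinations of comparisons of terms. *Expressions* are built from terms by addition, multiplication with a non-negative rational or the indicator of a guard, and infima and suprema of a variable over intervals $[a,b]$ with rational $0\le a\le b$. We assume $|V|\ge3$.

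Call a function *semi-algebraic* if its graph is first-order definable, with parameters, in the ordered field $\mathbb R$. We use two classical results.

- The first-order theory of this field is decidable and admits quantifier elimination [12]. In particular, semi-algebraic functions are Borel.
- A semi-algebraic function of one variable has finitely many discontinuities [13, Chapter 3].

**Corollary 6.1 (Complexity [1]).** *Given a program $C$ over terms and guards, and expressions $f,g$ with free variables in $V$, it is coRE-complete to decide whether $\mathsf{wp}[C](f)\le g$. For $f,g\le1$, the same holds for deciding whether $g\le\mathsf{wlp}[C](f)$.*

*Proof.* Let $\mathcal F$ be the set of non-negative, locally bounded, semi-algebraic functions on $\Sigma$. The constructors of expressions and the operations in Definition 5.1 preserve definability and local boundedness. So $f,g\in\mathcal F$, and (b) and (c) hold. Condition (a) holds because a bounded function with finitely many discontinuities is Riemann-integrable.

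Both problems ask whether $T[C](f)\preceq g$. By Theorem 5.4, this is equivalent to

$$
T^n[C^n](f)\preceq g\qquad\text{for all } n\ge1.
$$

For each $n$, the rules of Section 4 effectively turn this inequality into a first-order sentence with rational coefficients, whose truth is decidable. Both problems are therefore in coRE.

Hardness is the usual reduction from non-halting (cf. [5]). Halting of two-counter machines started on empty counters is RE-complete [8]. Such a machine $M$ is simulated by a deterministic program $C_M$ that first initializes its three variables: the counters and a program counter. Each of $\mathsf{wp}[C_M](1)\le0$ and $1\le\mathsf{wlp}[C_M](0)$ holds exactly when $M$ runs forever. ∎

## 7 Related Work

*Riemann Pre-Expectations.* The closest work is [1]. The transformers, Riemann-suitability, Theorem 5.4, and Corollary 6.1 all originate there, as does the use of doubling grids to obtain monotone sequences. That paper also develops invariant rules and an implementation, which we do not revisit.

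*Discretization of Programs.* Beutner and Ong [2] prove an interval-trace semantics sound and complete for termination probabilities of functional programs. Beutner, Ong, and Zaiser [3] use interval traces to bound posterior distributions. These results are operational and rest on assumptions about the primitive functions, whereas $(\dagger)$ concerns transformers and an abstract class $\mathcal F$. Wu et al. [14] discretize *exactly* when continuous values are compared with finitely many constants, and prove correctness with a logical relation.

*Proof Techniques.* The devices we use are classical. Lemma 5.3 has the form of the fundamental lemma of a logical relation [9], here a relation between chains and their limits. Letting the argument vary along with the operator is the idea of *continuous convergence*, which Langen [7] applied to approximations of dynamic programs. For a fixed integrand, our step functions are the ones used to compare the Riemann and Lebesgue integrals in [10, Theorem 11.33]. Monotone sequences of step functions also underlie F. Riesz's construction of the Lebesgue integral, and Edalat [4] develops Riemann integration through chains in a domain. Our contribution is the choice of the relation $\rightsquigarrow$ and the observation that every program construct preserves it.

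## 8 Conclusion

The Riemann approximations of a program preserve monotone approximation by members of a Riemann-suitable class. This single fact yields the convergence theorem of Batz et al. for both $\mathsf{wp}$ and $\mathsf{wlp}$, and with it their complexity result. Like the original, the proof is pointwise and gives no rate of convergence. To extend it to a further program construct, one has to check that the construct preserves $\rightsquigarrow$.

## References

[1] K. Batz, J.-P. Katoen, F. Randone, and T. Winkler. Foundations for deductive verification of continuous probabilistic programs: From Lebesgue to Riemann and back. *Proc. ACM Program. Lang.* 9 (OOPSLA1), Article 95, 2025. Full version: arXiv:2502.19388.

[2] R. Beutner and L. Ong. On probabilistic termination of functional programs with continuous distributions. *PLDI*, 2021. arXiv:2104.04990.

[3] R. Beutner, L. Ong, and F. Zaiser. Guaranteed bounds for posterior inference in universal probabilistic programming. *PLDI*, 2022. arXiv:2204.02948.

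[4] A. Edalat. Domain theory and integration. *Theoret. Comput. Sci.* 151(1):163–193, 1995.

[5] B. L. Kaminski and J.-P. Katoen. On the hardness of almost-sure termination. *MFCS*, 2015. arXiv:1506.01930.

[6] A. S. Kechris. *Classical Descriptive Set Theory.* Springer, 1995.

[7] H.-J. Langen. Convergence of dynamic programming models. *Math. Oper. Res.* 6(4):493–512, 1981.

[8] M. L. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.

[9] G. D. Plotkin. Lambda-definability and logical relations. Memorandum SAI-RM-4, University of Edinburgh, 1973.

[10] W. Rudin. *Principles of Mathematical Analysis*, 3rd edition. McGraw-Hill, 1976.

[11] M. Szymczak and J.-P. Katoen. Weakest preexpectation semantics for Bayesian inference. *SETSS 2019*, LNCS 12154, Springer, 2020.

[12] A. Tarski. *A Decision Method for Elementary Algebra and Geometry*, 2nd edition. University of California Press, 1951.

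[13] L. van den Dries. *Tame Topology and O-minimal Structures.* Cambridge University Press, 1998.

[14] K. Wu, J. Jacobs, K. Batz, and A. Silva. Type-directed discretization of probabilistic programs. *Proc. ACM Program. Lang.* 10 (OOPSLA2), Article 402, 2026. Extended version: arXiv:2608.16093.
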